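\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Penrose's theorem in a chronological Finsler spacetime]{Penrose's singularity theorem in a chronological Finsler spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove global hyperbolicity from Penrose's singularity theorem, for Finsler as well as Lorentzian spacetimes, without replacing it by causal simplicity or reflectivity. Under the null convergence condition, a compact achronal trapped surface has in its future an incomplete lightlike geodesic, a closed timelike curve, or a compact spacelike hypersurface. None of the three alternatives can be omitted.
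\end{abstract}

\maketitle

\section{Introduction}

Our aim is to remove the Cauchy hypersurface from the singularity theorem of R.~Penrose \cite{Pen} and from its Finslerian version, due to A.~B.~Aazami and M.~A.~Javaloyes \cite[Theorem~7.6]{AJ}. The latter concerns a Finsler spacetime $(M,L)$ that has nonnegative Ricci curvature in lightlike directions and contains a compact achronal trapped surface $P$. It asserts future lightlike incompleteness when $(M,L)$ is globally hyperbolic with a noncompact Cauchy hypersurface. We obtain the same conclusion assuming only that \emph{the future of $P$ contains no closed timelike curve and no compact spacelike hypersurface} (Theorem~\ref{thm:Penrose}). Neither condition can be dropped, in any dimension $n\geq3$. Both hold if $M$ is chronological and $H_{n-1}(M;\Z_2)=0$, for instance for every chronological metric on $\R^n$ or on $\R^2\times S^{n-2}$ (Corollary~\ref{cor:top}). To our knowledge, these statements are new even for Lorentzian metrics.

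Hawking and Ellis regarded the Cauchy hypersurface as the ``real weakness'' of Penrose's theorem \cite[Section~8.2]{HE}. The Hawking--Penrose theorem \cite{HP} needs only chronology, but it requires the strong energy and generic conditions, and it does not place the singularity in the future of $P$. Bardeen's regular black hole shows that some global hypothesis is needed. Borde \cite{Bor94,Bor97} observed that this example contains compact slices, and proved that they must occur under causal simplicity. The strongest earlier result in this direction that we know of is Minguzzi's \cite[Theorem~2.12]{Min20}. It gives incompleteness for Lorentzian spacetimes that contain no compact spacelike hypersurface and are \emph{past reflecting}, that is, $q\in\overline{I^+(p)}$ implies $p\in\overline{I^-(q)}$. The recent semiclassical theorem \cite{EN} also assumes past reflectivity, together with stable causality. In the Finslerian setting, Penrose's theorem was also obtained in \cite{MinRay}, and was extended to weighted spacetimes in \cite{LMO} and to low regularity in \cite{EMOO}; its causal part holds for closed cone structures \cite[Theorem~2.67]{Min19}. These versions keep the Cauchy hypersurface. Our theorem needs no continuity property of the causal relation, and only the weakest causality condition in common use.

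The main difficulty is that the classical proof studies the horismos $E^+(P)=J^+(P)\setminus I^+(P)$. Without reflectivity, a generator of $E^+(P)$ may be intercepted by a part of $\partial I^+(P)$ whose generators never reach $P$, and then $E^+(P)$ acquires an edge. In fact, Minguzzi shows that the causal statement behind his theorem fails if past reflectivity is replaced by stable causality \cite[Remarks~2.4 and 2.11]{Min20}. That statement uses only that every geodesic orthogonal to $P$ enters $I^+(P)$. A focal point gives more: the geodesic is overtaken by timelike curves \emph{in each of its neighborhoods}. We exploit this by replacing $E^+(P)$ with a wave front, built by applying Huygens' principle over short intervals of time, on which long causal curves have no effect. A second difficulty is that one sheet of the front might approach another from behind and force these intervals to shrink. An intersection count rules this out (Lemma~\ref{lem:gap}). A third difficulty is that the construction needs a time function, which a chronological spacetime may lack. We therefore carry it out for slightly narrower cones, with estimates that survive the passage to the limit.

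Sections~\ref{sec:prel} and \ref{sec:caus} fix the setting and collect the causal tools. Section~\ref{sec:focal} turns the existence of focal points into a uniform bound on lengths. Wave fronts are constructed in Section~\ref{sec:front}, which uses no curvature hypothesis. The singularity theorem and the examples showing that its alternatives are necessary appear in Section~\ref{sec:Penrose}.

\section{Preliminaries on Finsler spacetimes}\label{sec:prel}

We work in the class of \cite[Definition~2.1]{AJ}, which requires smoothness only near the lightcones.

\begin{defi}\label{def:Finsler}
Let $M$ be a connected smooth manifold of dimension $n\geq3$. Let $A\subset TM\setminus\mathbf 0$ be an open set with smooth boundary, whose fibers $A_p$ are nonempty convex cones with closures containing no line. A \emph{Finsler spacetime} $(M,L)$ is given by a continuous function $L\colon A\to(0,\infty)$, positive homogeneous of degree two, such that
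\begin{enumerate}[(i)]
\item each set $\{v\in A_p:L(v)\geq1\}$ is convex;
\item $L$ has an extension which is smooth near the boundary of $A$ in $TM\setminus\mathbf 0$, and on this boundary $L=0$ and the fiberwise Hessian $g_v$ of $L/2$ is nondegenerate.
\end{enumerate}
\end{defi}

Vectors in $A$ are \emph{timelike}, nonzero vectors in its boundary are \emph{lightlike}, and both kinds are \emph{causal}. Thus all our causal vectors are future-pointing. By \cite[Proposition~2.2 and Remark~2.3]{AJ}, the lightcones have strongly convex sections, $g_v$ has index $n-1$ for lightlike $v$, and $dL_v(w)=2g_v(v,w)>0$ if moreover $w$ is timelike. The extension of $L$ may be taken negative outside $\bar A$. A time-oriented Lorentzian metric $g$ of signature $(-,+,\dots,+)$ corresponds to $L(v)=-g(v,v)$.

Submanifolds are nonempty, embedded and, unless otherwise stated, smooth and without boundary. A submanifold $P$ is \emph{spacelike} if no causal vector is tangent to it. A lightlike vector $z$ at $p\in P$ is \emph{orthogonal} to $P$ if $g_z(z,T_pP)=0$. The future-inextendible geodesic with such an initial velocity will be called a \emph{normal geodesic} of $P$. We use the Ricci scalar $\Ric$, the mean curvature vector $H^P_z$, $P$-Jacobi fields and focal points as defined in \cite[Sections~4 and 5]{AJ}. A \emph{trapped surface} is a spacelike submanifold of codimension two with $g_z(H_z^P,z)>0$ for all lightlike $z$ orthogonal to it; in other words, both null expansions are negative. Curvature hypotheses enter only through the following result.

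\begin{prop}[{\cite[Proposition~6.2]{AJ}}]\label{prop:Ric}
Let $\gamma$ be a normal geodesic of a spacelike submanifold $P$ of codimension two, with initial velocity $z$. If $g_z(H^P_z,z)>0$, $\Ric(\dot\gamma)\geq0$ and $\gamma$ is future complete, then $P$ has a focal point along $\gamma$.
\end{prop}

We fix a complete Riemannian metric on $M$, with norm $|\cdot|$ and distance $d$. \emph{Length and unit speed always refer to this metric.} By a partition of unity, we also fix a timelike vector field $T$ with $|T|=1$, and a one-form $\omega$ that is positive on causal vectors and satisfies $\omega(T)=1$. The flow $\phi_s$ of $T$ is complete. For $|\delta|\leq1/2$ put
\[
\Phi_\delta(v)=v-\delta\,\omega(v)T,\qquad L_\delta=L\circ\Phi_\delta .
\]
Since $\Phi_\delta$ is a vector bundle automorphism, $(M,L_\delta)$ is a Finsler spacetime. For it, $T$ is still timelike and $\omega$ is still positive on causal vectors. The identity $\Phi_{\delta'}(v)=\Phi_\delta(v)+(\delta-\delta')\omega(v)T$ shows that
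\begin{equation}\label{eq:nested}
\text{every $L_\delta$-causal vector is $L_{\delta'}$-timelike if $\delta'<\delta$.}
\end{equation}

\section{Causality}\label{sec:caus}

A \emph{timelike curve} is piecewise smooth with velocities in $A$. A \emph{causal curve} is Lipschitz with velocity in $\bar A$ almost everywhere; it may be constant. For $V$ open and $B\subset V$, let $I^+(B,V)$ be the set of endpoints of timelike curves in $V$ starting in $B$. The sets $I^\pm(B)$ and $J^+(B)$ have their usual meaning, and the chronological relation $\ll$ is open. We call $B$ \emph{achronal in $V$} if $B\cap I^+(B,V)=\emptyset$, and omit $V$ when $V=M$. The spacetime is \emph{chronological} if it has no closed timelike curve. A \emph{temporal function} is a smooth function whose differential is positive on causal vectors. We need four known facts.

\begin{prop}\label{prop:facts}
Let $V$ be an open subset of a Finsler spacetime.
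\begin{enumerate}[(i)]
\item A causal curve in $V$ from $x$ to $y\notin I^+(x,V)$ is constant or a reparametrized lightlike geodesic.
\item Let $P$ be a spacelike submanifold. A nonconstant causal curve in $V$ from $P$ to $y\notin I^+(P\cap V,V)$ is a reparametrized segment of a normal geodesic, with no focal point before its end.
\item A sequence of causal curves of bounded length in a compact set has a subsequence that converges uniformly, after reparametrization, to a causal curve.
\item Suppose that $V$ carries a continuous field of closed convex cones, containing no lines, whose interiors contain all causal vectors, and which admits no nonconstant closed causal curve. Then $V$ has a temporal function.
\end{enumerate}
\end{prop}

\begin{proof}
For piecewise smooth curves, (i) and (ii) are \cite[Proposition~6.5 and Theorem~6.9]{AJ}, applied to a component of $V$. The Lipschitz case reduces to this one. Indeed, the cones of $L$ are those of a smooth Lorentz--Finsler metric \cite[Theorem~1.1]{JS}, which extends to $TM\setminus\mathbf 0$ \cite[Theorem~1]{MinEq}. In convex neighborhoods of that metric, a curve as in (i) is a reparametrized geodesic \cite[Theorem~6]{MinConv}, so it has a smooth parametrization. Part (iii) follows from the Arzel\`a--Ascoli theorem, because the velocities converge weakly and the cones are closed, convex and continuous. Part (iv) is the theorem of Fathi and Siconolfi \cite{FS}.
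\end{proof}

By (i), a causal curve in $V$ with a timelike piece has endpoints that are chronologically related in $V$. We refer to this as \emph{push-up}. It gives $J^+(P)\cap I^-(P)=\emptyset$ for achronal $P$.

\begin{lemma}\label{lem:time}
Let $(M,L)$ be a Finsler spacetime.
\begin{enumerate}[(i)]
\item If it is chronological, then $(M,L_\delta)$ has a temporal function for $0<\delta\leq1/2$.
\item If $Z\subset M$ is compact and the causal curves in $Z$ have bounded length, then some neighborhood of $Z$ has a temporal function for $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:nested} and Proposition~\ref{prop:facts}(i), a nonconstant closed $L_{\delta/2}$-causal curve would give a closed $L$-timelike curve. Hence (i) follows from Proposition~\ref{prop:facts}(iv).

If (ii) failed, the same proposition would give, for each $j\geq2$, a nonconstant closed $L_{-1/j}$-causal curve within distance $1/j$ of $Z$. Traverse it periodically with unit speed, as $c_j\colon[0,\infty)\to M$. A subsequence converges locally uniformly to a curve $c$ in $Z$. This curve is causal, since in charts $\dot c$ is the weak limit of the causal vectors $\Phi_{-1/j}(\dot c_j)$. By compactness, $\omega(\dot c_j)\geq\kappa$ for some $\kappa>0$ independent of $j$. Thus $\int_0^r\omega(\dot c)\geq\kappa r$ for all $r$, contradicting the bound on lengths.
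\end{proof}

The next lemma is a uniform version of a familiar device for making causal curves timelike; compare the proof of push-up in \cite{CG}.

\begin{lemma}\label{lem:shift}
For each compact $Q\subset M$ there are $C>0$ and $\sigma_0\in(0,1)$ with the following property. If $0\leq\delta\leq1/2$, $0<\sigma\leq\sigma_0$, and $c\colon[0,b]\to Q$ is a smooth unit speed $L_\delta$-causal curve, then
\[
c_\sigma(r)=\phi_{-\sigma e^{-Cr}}(c(r))
\]
is $L_\delta$-timelike.
\end{lemma}

\begin{proof}
With $u=\sigma e^{-Cr}$ and $v=\dot c(r)$, the velocity of $c_\sigma$ is $d\phi_{-u}(v)+CuT$. If this vector is timelike, it remains so when $C$ is increased with $u$ fixed. The pairs $(\delta,v)$ with $v$ a unit $L_\delta$-causal vector over $Q$ form a compact set. It is therefore enough to find, near each pair $(\delta_1,v_1)$, a constant $C$ that works for all small $u>0$.

If $v_1$ is $L_{\delta_1}$-timelike, continuity suffices. Otherwise $G(\delta,v,u,a)=L_\delta(d\phi_{-u}(v)+aT)$ is smooth near $(\delta_1,v_1,0,0)$, and there $\partial_aG\geq k_1$ and $|\partial_uG|\leq k_2$ for some $k_1,k_2>0$. For $C=2k_2/k_1$ we obtain $G(\delta,v,u,Cu)\geq L_\delta(v)+k_2u>0$.
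\end{proof}

The rest of this section applies to each of the metrics $L_\delta$.

\begin{defi}
Let $O\subset M$ be open. A relatively closed set $\Sigma\subset O$ is a \emph{local achronal boundary} in $O$ if each of its points has an open neighborhood $V\subset O$ such that $\Sigma\cap V=\partial F\cap V$ for an open set $F\subset V$ with $I^+(F,V)\subset F$.
\end{defi}

In this situation, a timelike curve in $V$ through a point of $\Sigma$ lies in $F$ after that point and outside $\bar F$ before it. In particular, $\Sigma\cap V$ is achronal in $V$. As usual (cf.\ \cite[pp.~413--415]{ON}), it follows that in a small flow box of $T$ the set $\Sigma$ is the graph of a Lipschitz function and $F$ is the region above it. Timelike curves cross this graph from below to above.

\begin{lemma}\label{lem:collar}
Let $\Sigma$ be a local achronal boundary in $O$ and let $Z\subset\Sigma$ be compact. There are $a>0$ and a relatively open $\Sigma_0\subset\Sigma$ containing $Z$ such that $(s,x)\mapsto\phi_s(x)$ is a homeomorphism from $(-a,a)\times\Sigma_0$ onto an open set $W\subset O$ with $W\cap\Sigma=\Sigma_0$. The coordinate $s$ is locally Lipschitz on $W$, and $\Sigma_0$ is achronal in $W$.
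\end{lemma}

\begin{proof}
Take $\Sigma_0$ with compact closure in $\Sigma$. The local graph description and compactness give $a>0$ such that $\phi_s(x)\in O\setminus\Sigma$ for $x\in\Sigma_0$ and $0<|s|<2a$. The map is then injective, and the same description shows that it is open and that $s$ is locally Lipschitz. Along a timelike curve in $W$, the function $s$ changes from negative to positive at each of its zeros. It therefore has at most one zero.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Sigma$ be a local achronal boundary in $O$. Let $c_u\colon[0,1]\to O$, $u\in[0,1]$, be a continuous family of timelike curves whose endpoints avoid $\Sigma$. Then the number of parameters $r$ with $c_u(r)\in\Sigma$ is finite and independent of $u$.
\end{lemma}

\begin{proof}
For fixed $u_0$, these parameters form a closed discrete set. Surround them by disjoint small intervals, on each of which $c_{u_0}$ stays in a flow box as above, starts below the graph and ends above it. The same holds for $u$ near $u_0$, so $c_u$ meets $\Sigma$ exactly once on each interval. Elsewhere $c_u$ avoids $\Sigma$, because $\Sigma$ is closed in $O$. Thus the number is locally constant.
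\end{proof}

\section{Focal points}\label{sec:focal}

We now extract from the existence of focal points the one property needed later. We write $I^+_\delta$ for chronological futures with respect to $L_\delta$.

\begin{prop}\label{prop:length}
Let $P$ be a compact spacelike submanifold of codimension at least two that has a focal point along each of its normal geodesics. Then there are $\ell>0$ and $\delta_0\in(0,1/2]$ with the following property. For every $\delta\in[0,\delta_0]$ and every open $V\subset M$, an $L_\delta$-causal curve in $V$ that starts on $P$ and ends outside $I_\delta^+(P\cap V,V)$ has length less than $\ell$.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{prop:facts}(ii), there are $\delta_j\to0$ and normal $L_{\delta_j}$-geodesics $\gamma_j$ of $P$, with $|\dot\gamma_j(0)|=1$, having no focal point before length $j$. After passing to a subsequence, $\dot\gamma_j(0)$ converges to the initial velocity of a normal $L$-geodesic $\gamma$. Choose $b$ such that $\gamma$ is defined on $[0,b]$ and has a focal instant in $(0,b)$. Near the lightcones, $L_\delta$ depends smoothly on $\delta$. So for large $j$ the geodesics $\gamma_j$ are defined on $[0,b]$ and converge smoothly to $\gamma$ there. Their lengths on $[0,b]$ are bounded, and we get a contradiction once we show that they have focal instants in $(0,b)$.

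Along $\gamma$, the quotient $\dot\gamma^\perp/\R\dot\gamma$ carries the parallel positive definite metric $-g_{\dot\gamma}$. Choose a parallel orthonormal frame in which $T_{\gamma(0)}P$ corresponds to a coordinate subspace $E\subset\R^{n-2}$. The focal instants are then the positive zeros of nontrivial solutions of
\[
y''+Ry=0,\qquad y(0)\in E,\qquad y'(0)-By(0)\perp E,
\]
where the symmetric operators $R$ and $B$ represent the curvature along $\gamma$ and the second fundamental form of $P$. By the classical Jacobi--Morse criterion \cite{Mor}, there is a focal instant in $(0,b)$ if and only if
\begin{equation}\label{eq:index}
\langle By(0),y(0)\rangle+\int_0^b\big(\langle y',y'\rangle-\langle Ry,y\rangle\big)<0
\end{equation}
for some piecewise smooth $y$ with $y(0)\in E$ and $y(b)=0$. Fix such a $y$. The frames along $\gamma_j$ can be chosen to converge to the frame along $\gamma$, with the same $E$. Then $R_j\to R$ uniformly and $B_j\to B$, so $y$ satisfies \eqref{eq:index} for $\gamma_j$ when $j$ is large.
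\end{proof}

\section{Wave fronts}\label{sec:front}

Until Theorem~\ref{thm:focal}, we assume that $(M,L)$ is chronological and that $P$ is a nonempty compact achronal set satisfying the conclusion of Proposition~\ref{prop:length}. We put
\[
Q=\{x\in M:d(x,P)\leq\ell+2\}
\]
and take $C$ and $\sigma_0$ from Lemma~\ref{lem:shift} for this compact set. When an $L_\delta$-front is under discussion, causal notions refer to $L_\delta$. Note that $P$ is achronal for every $L_\delta$ with $\delta\geq0$.

\begin{defi}\label{def:front}
Let $\delta\in[0,\delta_0]$ and let $O\subset M$ be an open set containing its own chronological past. An \emph{$L_\delta$-front in $O$} is a local achronal boundary $\Sigma$ in $O$ such that
\begin{enumerate}[(i)]
\item $P\cap O\subset\Sigma$;
\item every point of $\Sigma$ is the endpoint of a causal curve in $\Sigma$ starting on $P$.
\end{enumerate}
Curves as in (ii) are called \emph{generators}.
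\end{defi}

A front need not be achronal in $M$, and may enter $I^+(P)$.

\begin{lemma}\label{lem:gen}
The generators of a front $\Sigma$ are constant or reparametrized lightlike geodesics. Every causal curve in $\Sigma$ has length less than $\ell$. In particular, $d(\cdot,P)<\ell$ on $\Sigma$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:collar} to the image of a generator. Since $P\cap W\subset\Sigma_0$, its endpoint is not in $I^+_\delta(P\cap W,W)$. Propositions~\ref{prop:facts}(i) and \ref{prop:length} give the assertions for generators. By Definition~\ref{def:front}(ii), any causal curve in $\Sigma$ is the final part of a generator.
\end{proof}

The following separation estimate is the key to the construction.

\begin{lemma}\label{lem:gap}
There are $\vep\in(0,1/2)$ and $\rho\in(0,1)$, independent of $\delta$ and $O$, such that every $L_\delta$-front $\Sigma$ in $O$ satisfies
\begin{enumerate}[(i)]
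\item $\phi_{-s}(y)\notin\Sigma$ for $y\in\Sigma$ and $0<s\leq2\vep$;
\item $d(\phi_\vep(x),y)\geq\rho$ for $x\in\Sigma$ and $y\in\Sigma\cup P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $2\vep=\sigma_0e^{-C\ell}$. Since $\Sigma\subset J^+(P)$, it does not meet $I^-(P)$. This proves (i) for $y\in P$. Otherwise let $\beta\colon[0,b]\to\Sigma$ be a unit speed generator ending at $y$. It is smooth, and $b<\ell$. By Lemma~\ref{lem:collar} there is $\sigma_1\in(0,\sigma_0)$ such that
\begin{equation}\label{eq:thin}
\phi_{-s}(\beta(r))\notin\Sigma\qquad\text{for }0<s\leq\sigma_1,\quad 0\leq r\leq b.
\end{equation}
Put $s_1=\sigma_1e^{-Cb}/2$. For $\sigma\in[\sigma_1,\sigma_0]$, follow the curve $\beta_\sigma$ of Lemma~\ref{lem:shift}, and then the orbit of $T$ from $\phi_{-\sigma e^{-Cb}}(y)$ to $\phi_{-s_1}(y)$. This is a continuous family of timelike curves in $O$. Their initial points lie in $I^-(P)$, and their common final point is not in $\Sigma$. The curve with $\sigma=\sigma_1$ avoids $\Sigma$ by \eqref{eq:thin}. By Lemma~\ref{lem:count}, so does the curve with $\sigma=\sigma_0$. Hence $\phi_{-s}(y)\notin\Sigma$ for $s_1\leq s\leq\sigma_0e^{-Cb}$, which together with \eqref{eq:thin} proves (i).

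For (ii), consider the orbit segment from $\phi_{-2\vep}(y)$ to $\phi_{-\vep/2}(y)$, where $y\in Q$. It is $L_{\delta_0}$-timelike, and this property is open in the $C^1$ topology. By compactness of $Q$, there is therefore $\rho\in(0,1)$ with the following property: whenever $d(\phi_\vep(x),y)<\rho$, so that $x$ is close to $\phi_{-\vep}(y)$, the segment can be deformed, through $L_{\delta_0}$-timelike curves with fixed endpoints, into a curve passing through $x$. These curves are $L_\delta$-timelike and lie in the past of $y$. If $y\in P$, then $x\in I^-(P)$, so $x\notin\Sigma$. If $y\in\Sigma$, the curves lie in $O$ and the first of them avoids $\Sigma$ by (i). Then $x\notin\Sigma$ by Lemma~\ref{lem:count}.
\end{proof}

\begin{prop}\label{prop:narrow}
For every $\delta\in(0,\delta_0]$ there is a compact $L_\delta$-front in $M$.
\end{prop}

\begin{proof}
Let $t$ be a temporal function for $L_\delta$, given by Lemma~\ref{lem:time}(i) and scaled so that $dt(v)\geq|v|$ for all causal $v$ over $Q$. Write $O_\tau=\{t<\tau\}$ and $\eta=\rho/7$. We prove that if there is a front in $O_\tau$, then there is one in $O_{\tau+\eta}$. This suffices. Indeed, the empty set is a front for $\tau=\min_Pt$, and finitely many steps lead to $\tau>\max_Qt$. The resulting front is closed in $O_\tau$ and contained in $Q\subset O_\tau$, so it is a compact front in $M$.

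Let then $\Sigma$ be a front in $O_\tau$, and write $N_r=\{x:d(x,\Sigma\cup P)<r\}$.

\smallskip
\emph{Step 1: the layer behind the front.} Define
\[
D=\{\phi_s(x):x\in\Sigma,\ 0<s<\vep\}\cap O_\tau .
\]
This set is open and contained in $I^+(P)$, and it is disjoint from $\Sigma$ by Lemma~\ref{lem:gap}(i). If $\phi_{s_j}(x_j)\to q\in O_\tau$ with $x_j\in\Sigma$ and $s_j\to s\in[0,\vep]$, then $x_j\to\phi_{-s}(q)\in O_\tau$, so $\phi_{-s}(q)\in\Sigma$. Using Lemma~\ref{lem:gap}(ii) for the second relation, we obtain
\begin{equation}\label{eq:D}
\bar D\cap O_\tau\subset D\cup\Sigma\cup\phi_\vep(\Sigma),\qquad
\partial D\cap O_\tau\cap N_\rho=\Sigma .
\end{equation}
We claim that
\begin{equation}\label{eq:future}
\text{a timelike curve in $O_\tau\cap N_\rho$ starting in $D\cup\Sigma$ ends in $D$.}
\end{equation}
Such a curve lies in $D$ immediately after its start. By \eqref{eq:D}, its first point of exit would lie on $\Sigma$. Just before that point the curve would be below the local graph. It would thus contain a point $\phi_{-s}(y)=\phi_{s'}(x)$ with $x,y\in\Sigma$ and $s,s'\in(0,\vep)$, contradicting Lemma~\ref{lem:gap}(i).

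\smallskip
\emph{Step 2: propagation through a slab.} Put $m=\tau-\eta$ and
\[
U=\{m-\eta<t<m+2\eta\},\qquad X=\big((D\cap O_m)\cup P\big)\cap U,\qquad F=I_\delta^+(X,U).
\]
Then $O_m\cup U=O_{\tau+\eta}$ and $F\subset I^+(P)$. A causal curve in $U$ starting in $X$ cannot leave $Q$, and its length is at most the increase of $t$ along it, hence less than $3\eta$. By flowing slightly backwards along $T$, we see that
\begin{equation}\label{eq:DF}
D\cap U\cap\{t\leq m\}\subset F.
\end{equation}

Let $y\in\partial F\cap U$; note that $y\notin F$. A limit of timelike curves from $X$ to points converging to $y$ gives a causal curve $c$ from some $x\in\bar X$ to $y$, of length less than $3\eta$. All points of $c$, except possibly $x$, lie in $U$. Those in $U$ belong to $\bar F$, and by push-up none belongs to $F$. Hence
\begin{equation}\label{eq:c}
c\cap U\subset\partial F .
\end{equation}
If $x\notin P$, then $x\in\bar D$ and $t(x)\leq m$. In this case $x\notin D$, since otherwise $x$, or a point shortly after it on $c$, would lie in $F$ by \eqref{eq:DF}. By \eqref{eq:D}, two possibilities remain:
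\begin{enumerate}[(a)]
\item $x\in\Sigma\cup P$, and then $c\subset N_{3\eta}$;
\item $x\in\phi_\vep(\Sigma)$, and then $d(y,\Sigma\cup P)>\rho-3\eta=4\eta$.
\end{enumerate}
Consequently,
\[
\Sigma^+=\partial F\cap U\cap N_{4\eta}
\]
is both open and closed in $\partial F\cap U$. It is therefore a local achronal boundary in $U$, and case (a) holds at each of its points.

\smallskip
\emph{Step 3: gluing.} The sets $F$ and $D$ agree in the open set $U\cap O_m\cap N_{4\eta}$. One inclusion is \eqref{eq:DF}. For the other, a point of $F$ in this set is reached from $X\cap O_m\subset D\cup\Sigma$ by a timelike curve in $O_m$ of length less than $\eta$. That curve lies in $N_{5\eta}\subset N_\rho$, so \eqref{eq:future} applies. Taking boundaries and using \eqref{eq:D}, we find
\[
\Sigma^+\cap O_m=\Sigma\cap U\cap O_m .
\]
Hence $\Sigma'=(\Sigma\cap O_m)\cup\Sigma^+$ is a local achronal boundary in $O_{\tau+\eta}$.

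It remains to check (i) and (ii) of Definition~\ref{def:front}. Points of $P\cap O_m$ lie in $\Sigma$. Points of $P\cap U$ lie in $\bar F$ and, by achronality, not in $F$, so they lie in $\Sigma^+$. This gives (i). A point of $\Sigma\cap O_m$ keeps its generator. For $y\in\Sigma^+$, take $x$ and $c$ as in Step~2. By (a) and \eqref{eq:c}, $c\cap U\subset\Sigma^+$. If $x\notin U$, then $x\in(\Sigma\cup P)\cap O_m\subset\Sigma'$. Thus $c\subset\Sigma'$. If $x\in P$, we are done. Otherwise $x\in\Sigma$ and $t(x)\leq m$. A generator of $\Sigma$ ending at $x$ then lies in $(\Sigma\cap O_m)\cup\{x\}\subset\Sigma'$, and we prolong it by $c$.
\end{proof}

\begin{prop}\label{prop:limit}
There is a compact $L$-front in $M$.
\end{prop}

\begin{proof}
Let $\Sigma_j\subset Q$ be compact $L_{\delta_j}$-fronts in $M$, with $\delta_j\downarrow0$. A subsequence converges in the Hausdorff distance to a compact set $\Sigma\supset P$. The generators of $\Sigma_j$ are $L$-causal and have length less than $\ell$. By Proposition~\ref{prop:facts}(iii), each point of $\Sigma$ is reached from $P$ by an $L$-causal curve in $\Sigma$. We must show that $\Sigma$ is a local achronal boundary for $L$.

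Given $y\in\Sigma$, choose a flow box $V=(-a,a)\times B$ centered at $y$, with $T=\partial_s$, $a<\vep$ and $B$ a Euclidean ball. Choose it so that, for some $\kappa>0$, all vectors $\partial_s+\xi$ with $\xi$ tangent to $B$ and of Euclidean norm at most $\kappa$ are $L_{\delta_0}$-timelike. Then shrink $B$ to have radius less than $\kappa a/4$.

By Lemma~\ref{lem:gap}(i), each vertical segment of $V$ meets $\Sigma_j$ at most once. So $\Sigma_j\cap V$ is the graph of a continuous function $f_j$ on an open subset of $B$, and local achronality makes $f_j$ locally $\kappa^{-1}$-Lipschitz. For large $j$ there is a point $x_j\in B$ with $|f_j(x_j)|<a/4$. Along any segment in $B$ issuing from $x_j$, we have $|f_j|\leq3a/4$ for as long as $f_j$ is defined. Since $\Sigma_j$ is closed, $f_j$ is defined on all of $B$. A subsequence converges uniformly to a Lipschitz function $f$, whose graph is $\Sigma\cap V$.

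Let $F=\{s>f\}\subset V$. An $L$-timelike curve in $V$ starting in $F$ is, for large $j$, an $L_{\delta_j}$-timelike curve starting above the graph of $f_j$. It stays above that graph, so its endpoint satisfies $s\geq f$. As $I^+(F,V)$ is open, it follows that $I^+(F,V)\subset F$.
\end{proof}

\begin{prop}\label{prop:smooth}
If $\Sigma$ is a compact $L$-front in $M$, then $I^+(P)$ contains a smooth compact spacelike hypersurface homeomorphic to $\Sigma$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:gen} and \ref{lem:time}(ii), there is a temporal function $t$ near $\Sigma$. Apply Lemma~\ref{lem:collar} with $Z=\Sigma$. After decreasing $a$ and scaling $t$, we may assume that $a\leq\sigma_0$, that $t$ is defined and bounded on $W\subset Q$, and that $dt(v)\geq|v|$ for causal $v$ over $W$. Let $W^+=\{0<s<a\}\subset I^+(P)$.

Let $c$ be a smooth unit speed timelike curve starting in $W^+$, and put $\sigma=s(c(0))$. The curve $c_\sigma$ of Lemma~\ref{lem:shift} is timelike and starts on $\Sigma$. Thus $s(c(r))>\sigma e^{-Cr}$ for small $r>0$. At points of $W^+$ where $s$ is differentiable, this gives $ds(v)\geq-Cs|v|$ for all timelike, and hence all causal, $v$. The locally Lipschitz function
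\[
f=\log s+(C+1)t
\]
therefore satisfies $df(v)\geq|v|$ for all causal $v$ at almost every point of $W^+$.

We smooth $f$ in the usual way (cf.\ \cite{CGM}). Take a locally finite partition of unity $\chi_i$ on $W^+$, with compact supports in charts. By continuity of the cones, sufficiently fine mollifications $f_i$ of $f$ satisfy $df_i(v)\geq|v|/2$ for causal $v$ over the support of $\chi_i$. For $\tilde f=\sum\chi_if_i$ we have
\[
d\tilde f=\sum\chi_i\,df_i+\sum(f_i-f)\,d\chi_i .
\]
If each $f_i$ is close enough to $f$, then $\tilde f$ is temporal and $|\tilde f-f|\leq1$.

Now $\tilde f-\log s$ is bounded, and $\tilde f$ increases strictly along $T$. For large $R$, the level set $\{\tilde f=-R\}$ therefore lies in a compact set $\{a'\leq s\leq a/2\}$ with $a'>0$, and meets each orbit segment of $W^+$ exactly once. It is the required hypersurface.
\end{proof}

We now drop the standing assumptions of this section and collect what has been proved.

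\begin{thm}\label{thm:focal}
Let $(M,L)$ be a Finsler spacetime and $P$ a compact achronal spacelike submanifold of codimension at least two. Suppose that $I^+(P)$ contains no closed timelike curve, and that $P$ has a focal point along each of its normal geodesics. Then $I^+(P)$ contains a compact spacelike hypersurface.
\end{thm}

\begin{proof}
If $M$ is chronological, combine Propositions~\ref{prop:length}, \ref{prop:limit} and \ref{prop:smooth}. In general, consider $Z=J^+(P)\setminus I^+(P)$. By Proposition~\ref{prop:length} with $V=M$ and $\delta=0$, causal curves from $P$ to $Z$ have length less than $\ell$. Hence $Z$ is compact, by Proposition~\ref{prop:facts}(iii), and causal curves in $Z$ also have length less than $\ell$. Lemma~\ref{lem:time}(ii) gives an open set $V\supset Z$ with a temporal function.

The open set $M'=V\cup I^+(P)$ is chronological. Indeed, a closed timelike curve that meets $I^+(P)$ is contained in it, and one in $M'$ that does not is contained in $V$. Moreover $M'\supset J^+(P)$, so $M'$ contains all normal geodesics of $P$. Now apply the chronological case to a component of $M'$ that meets $P$, with a new complete Riemannian metric.
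\end{proof}

\section{Penrose's singularity theorem without a Cauchy hypersurface}\label{sec:Penrose}

Only the focusing of normal geodesics remains to be added.

\begin{thm}\label{thm:Penrose}
Let $(M,L)$ be a Finsler spacetime containing a compact achronal trapped surface $P$, and suppose that $\Ric(v)\geq0$ for all lightlike $v$. Then at least one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item some lightlike geodesic orthogonal to $P$ is future incomplete;
\item $I^+(P)$ contains a closed timelike curve;
\item $I^+(P)$ contains a compact spacelike hypersurface without boundary.
\end{enumerate}
\end{thm}

\begin{proof}
If (a) fails, Proposition~\ref{prop:Ric} gives a focal point on every normal geodesic. If (b) fails too, Theorem~\ref{thm:focal} gives (c).
\end{proof}

\begin{cor}\label{cor:top}
Let $(M,L)$ be a chronological Finsler spacetime of dimension $n$ with $H_{n-1}(M;\Z_2)=0$. If $\Ric(v)\geq0$ for all lightlike $v$ and $M$ contains a compact achronal trapped surface, then $(M,L)$ is future lightlike incomplete.
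\end{cor}

\begin{proof}
We must exclude a compact spacelike hypersurface $N$, which we may take connected. Since $N$ is null-homologous modulo two, it bounds a compact domain. The field $T$ is transverse to $N$, so it points everywhere into this domain or everywhere out of it. Hence a forward or backward half-orbit of $T$ stays in the domain, and $\phi_{s_j}(x)\to q$ for some points $x,q$ and some sequence with $|s_j|\to\infty$. As $q\ll\phi_1(q)$, we have $\phi_{s_j}(x)\ll\phi_{s_i+1}(x)$ for all large $i,j$. Choosing them with $s_j>s_i+1$ produces a closed timelike curve.
\end{proof}

This corollary contains \cite[Theorem~7.6]{AJ}. Indeed, a spacetime with a Cauchy hypersurface $S$ is chronological, and the flow of $T$ identifies it with $\R\times S$. If the connected $(n-1)$-manifold $S$ is noncompact, then $H_{n-1}(M;\Z_2)=H_{n-1}(S;\Z_2)=0$.

\begin{rem}
The curvature and trapping hypotheses serve only to produce focal points. They may be replaced by any others that do so, such as the weighted conditions of \cite{LMO}, with the corresponding notion of completeness, or the conditions of \cite{GS} in higher codimension. Moreover, Theorem~\ref{thm:focal} can be applied to any open set containing the normal geodesics up to and including their first focal points. Achronality and chronology are then needed only within that set.
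\end{rem}

In the Schwarzschild--Kruskal spacetime only alternative (a) of Theorem~\ref{thm:Penrose} holds. For an equator of a contracting spherical slice of de~Sitter space, only (c) holds. For (b), Newman \cite{New} gave a complete example whose trapped surface lies in the chronology violating region, and so is not achronal. The next example shows that (b) is needed for achronal surfaces too. It is the rotating BTZ black hole \cite{BHTZ}, with its chronology violating region retained, times a flat torus.

\begin{exe}\label{exe:BTZ}
Let $\widetilde H$ be the universal cover of the anti-de~Sitter quadric
\[
-X_1^2+Y_1^2-X_2^2+Y_2^2=-1,
\]
with the metric induced by this quadratic form. Let $\psi_u$ be the lift to $\widetilde H$ of the flow that boosts $(X_1,Y_1)$ with rapidity $2u$ and $(X_2,Y_2)$ with rapidity $u$. The vector $(X_1+Y_1,X_2+Y_2)$ never vanishes on the quadric, and $\psi_u$ multiplies its Euclidean norm by at least $e^u$ for $u\geq0$. So the flow is free and proper. For $n\geq3$ put
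\[
M=(\widetilde H/\langle\psi_1\rangle)\times\mathbb T^{n-3}.
\]
This Lorentzian manifold is geodesically complete. A lightlike vector $v$ with torus component $v'$ has $\Ric(v)=2g(v',v')\geq0$. Also $M$ is homotopy equivalent to $\mathbb T^{n-2}$, so $H_{n-1}(M;\Z_2)=0$.

The universal cover $\widetilde M$ is static: it is $\R\times Y$ with metric $-\cosh^2\!r\,dt^2+g_Y$, where $Y=\mathbb H^2\times\R^{n-3}$ and $r$ is the distance to a point of $\mathbb H^2$. On a spacelike hypersurface, the projection to $Y$ is a local diffeomorphism that does not decrease lengths. If the hypersurface is connected and complete, this projection is a covering map, hence a diffeomorphism. Such a hypersurface is thus an entire graph over $Y$, and in particular it is achronal.

It follows that a connected compact spacelike hypersurface $N\subset M$ would be a quotient of $\R^{n-1}$ by a subgroup of $\pi_1(M)=\Z^{n-2}$. It would be homotopy equivalent to a torus of dimension at most $n-2$, contradicting $H_{n-1}(N;\Z_2)\neq0$. So there is no such $N$.

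Finally, for $0<\tau<\pi/2$ set
\[
(X_1,Y_1)=\cos\tau\,(\cosh w_1,\sinh w_1),\qquad (X_2,Y_2)=\sin\tau\,(\cosh w_2,\sinh w_2).
\]
On a lift of this region to $\widetilde H$, the metric is $-d\tau^2+\cos^2\!\tau\,dw_1^2+\sin^2\!\tau\,dw_2^2$, and we take $\partial_\tau$ future-pointing. The flow $\psi_u$ is generated by $\xi=2\partial_{w_1}+\partial_{w_2}$. Let $P\subset M$ be the product of the torus with the circle obtained from an orbit in $\{\tau=\pi/4\}$. As $g(\xi,\xi)=1+3\cos^2\tau$, its expansion in a lightlike normal direction $z$ is $\frac12\,z\big(\log(1+3\cos^2\tau)\big)<0$. So $P$ is a compact trapped surface. Its full preimage in $\widetilde M$ lies in the complete spacelike hypersurface $\{\tau=\pi/4\}\times\R^{n-3}$, so $P$ is achronal. Thus the hypotheses of Theorem~\ref{thm:Penrose} hold while (a) and (c) fail. The example also shows that chronology cannot be omitted from Corollary~\ref{cor:top}.
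\end{exe}

\section{Concluding Remarks}

Of the consequences of a noncompact Cauchy hypersurface, Penrose's theorem needs only two: the future of the trapped surface should contain neither a closed timelike curve nor a closed spacelike hypersurface. Read in the other direction, Theorem~\ref{thm:Penrose} says that a chronological, future lightlike complete black hole that satisfies the null convergence condition and has a compact achronal trapped surface must contain a closed universe, as Bardeen's does. This is Borde's conclusion, now without causal simplicity or reflectivity.

We have kept from \cite{AJ} the assumption that $P$ is achronal. It is used in Lemma~\ref{lem:gap} and Proposition~\ref{prop:narrow}, and we do not know whether Theorem~\ref{thm:Penrose} holds without it. Minguzzi's Lorentzian theorem \cite[Theorem~2.12]{Min20} asks only that no closed timelike curve meet $P$, at the price of past reflectivity. It therefore covers some cases that ours does not.

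\end{document}
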